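# Harmonic measure of planar continua for stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hitting distribution of an arbitrary planar continuum for the isotropic $\alpha$-stable process, $\alpha\in(1,2)$. For $\alpha$ close to $2$, and for $\alpha$ close to $1$, we prove that it is absolutely continuous with respect to length, with a power bound independent of the continuum. This is stronger than the lower bound in Makarov's theorem, and it is false for Brownian motion. We deduce the F. and M. Riesz theorem for all continua of finite length, and a condition for avoidability of balls.

**AMS 2020 Mathematics Subject Classification:** Primary 60J45; Secondary 31B15, 28A75.

**Keywords and phrases:** Stable process, harmonic measure, Riesz equilibrium measure, Makarov's theorem

## 1. Introduction

Let $Y=(Y_t,\mathbb P_x)$ be the isotropic $\alpha$-stable process in $\mathbb R^2$, $\alpha\in(1,2)$. Let $K$ be a continuum, that is, a compact connected set with more than one point. Then $Y$ hits $K$ with positive probability. The harmonic measure of $K$ is
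$$\omega_x(E)=\mathbb P_x(T_K<\infty,\ Y_{T_K}\in E),\qquad x\notin K,$$
where $T_K$ is the hitting time. If $K$ has zero area, then $Y$ killed at $T_K$ is the censored stable process of [BBC] in $\mathbb R^2\setminus K$.

Mimica and Vondraček [MV] gave criteria for a collection of balls to be unavoidable for the censored process in a $C^{1,1}$ open set. Their criteria are geometric because harmonic measure is equivalent to surface measure there [Kim].

For planar Brownian motion, connectedness can replace smoothness. The F. and M. Riesz theorem gives equivalence with length on rectifiable Jordan curves. By Makarov's theorem [Mak], harmonic measure of a continuum vanishes on sets of dimension less than one. It may still charge a set of zero length, as Lavrentiev showed; see [GM] for all of this. These results rest on conformal mapping, which is not available for $\alpha<2$.

Write $\mathcal H^1$ for length and $\mathcal H^1_\infty$ for Hausdorff content. Let $\mu_K$ be the capacitary measure of $K$ for the Riesz kernel $|x|^{\alpha-2}$.

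**Theorem 1.1.** *There is $\varepsilon_0>0$ such that the following holds for every $\alpha\in(1,1+\varepsilon_0)\cup(2-\varepsilon_0,2)$. For every continuum $K\subset\mathbb R^2$, every Borel set $E\subset K$ and every $x\notin K$,*
$$\mu_K(E)\le C(\alpha)\,\mathcal H^1_\infty(E)^{2-\alpha},\qquad \omega_x(E)\le C(\alpha)\Big(\frac{\mathcal H^1_\infty(E)}{\operatorname{dist}(x,K)}\Big)^{2-\alpha}.$$
*In particular, sets of zero length have zero harmonic measure.*

**Theorem 1.2.** *Let $\alpha$ be as in Theorem 1.1 and let $K$ be a continuum of finite length. Then $\omega_x$ and $\mathcal H^1|_K$ are mutually absolutely continuous for every $x\notin K$.*

No flatness or Ahlfors regularity is assumed. Connectedness cannot be dropped, since $Y$ hits Cantor sets of any dimension larger than $2-\alpha$. We expect both theorems to hold for all $\alpha\in(1,2)$, but we do not prove them for the intermediate values. Our $\varepsilon_0$ is not explicit.

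The proof uses the extension of the capacitary potential to $\mathbb R^3$ [CS]. We bound, uniformly in $K$, an integral that measures how far its level surfaces are from circular cylinders. Section 3 derives the required integral identities. Combining the Bochner and Gauss–Bonnet formulas along level sets is an idea from scalar curvature geometry [St, AMO, CCLT]. The identities suffice for $\alpha$ near $1$ (Section 4). Near $\alpha=2$ we also compare the balls inscribed in a level surface with the discs inscribed in its boundary curve (Sections 5 and 6). That comparison is modelled on Thurston's dome of a plane domain. The theorems are deduced in Sections 7 and 8.

We now mention related work. Absolute continuity of Riesz equilibrium measures on smooth hypersurfaces is treated in [HRSV]. Their limit as the exponent tends to the dimension of the set is found in [CH]. Dąbrowski and Orponen [DO] treat the logarithmic kernel on $C^{1,\epsilon}$ curves in space, and ask for dimension estimates for Riesz equilibrium measures on fractal sets. Theorem 1.1 gives the sharp lower bound for planar continua, for the stated exponents. A Makarov theorem for the $p$-Laplacian is proved in [LNP]. The Dahlberg theorem of [CFR] concerns Lipschitz domains, which the stable process leaves by a jump.

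*Conventions about constants.* No constant depends on $K$ unless we say so. The constant $C_*$ may depend on $\alpha$ and on auxiliary parameters. The constants $C,c_0$ and those in $\lesssim,\asymp$ are absolute, with one exception. In estimates on Whitney cubes they may depend on a lower bound for $\alpha-1$, and in Sections 7 and 8 on $\alpha$. Throughout,
$$s=2-\alpha,\qquad m=\alpha-1=1-s,\qquad \gamma=s/m .$$

## 2. Preliminaries about the capacitary potential

We use the following standard facts; see [La]. A continuum has capacity $\mu_K(K)\ge C_*^{-1}(\operatorname{diam}K)^s$, and all its points are regular. The potential of $\mu_K$ is $\mathbb P_x(T_K<\infty)$. The measure $\omega_x$ is the unique measure on $K$ whose potential equals $|x-\cdot|^{-s}$ on $K$. If $K\subset K'$, then $\mu_{K'}|_K\le\mu_K$. If $K_i\downarrow K$, then $\mu_{K_i}\to\mu_K$ weakly.

**In Sections 2–6, $K$ is a connected finite union of closed discs, of diameter $1$.** Identify $\mathbb R^2$ with the plane $y=0$ in $\mathbb R^3$. For $X=(x,y)$ put $d(X)=\operatorname{dist}(X,K)$ and
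$$u(X)=1-\int|X-\xi|^{-s}\mu_K(d\xi),\qquad w(X)=s\int|X-\xi|^{-s-2}\mu_K(d\xi).$$
By [CS], for $y>0$,
$$u(x,y)=c_\alpha\int_{\mathbb R^2}\frac{y^\alpha\,u(x',0)}{(|x-x'|^2+y^2)^{1+\alpha/2}}\,dx'. \tag{2.1}$$
So $0<u<1$ off $K$. Let $\mathbf E$ denote the average over $\xi$ with weight $|X-\xi|^{-s-2}\mu_K(d\xi)$. Differentiation gives
$$\nabla u=w\,(X-\bar\xi),\qquad D^2u=w\,(I-S), \tag{2.2}$$
where
$$\bar\xi=\mathbf E\,\xi\in\mathbb R^2,\qquad S=(2+s)\,\mathbf E\,\frac{(X-\xi)\otimes(X-\xi)}{|X-\xi|^2}.$$
Thus $S\ge0$ and $\operatorname{tr}S=2+s$. Also $u_y=wy$, and $\Delta_xu=-sw$ on $\mathbb R^2\setminus K$. Set
$$\rho=u^{1/m},\qquad f=|\nabla\rho|/\rho,\qquad R=|X-\bar\xi|,\qquad A=fR=\frac{wR^2}{mu}.$$
By convexity of $t\mapsto t^{-s/2}$,
$$u(X')\le u(X)+\tfrac12w(X)\big(|X'-\bar\xi(X)|^2-R(X)^2\big). \tag{2.3}$$
Taking $X'=\bar\xi(X)$ gives $wy^2\le wR^2\le2u$, so $A\le2/m$.

**Lemma 2.1.** *If $d\le10$, then $mu\le Cwd^2$, and hence $R^2\le CAd^2$. If $d>10$, then $R\le2d$.*

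**Proof.** The last claim holds because $\bar\xi$ lies in the convex hull of $K$. For the first, rescale so that $d(X)=1$, and let $\xi_0\in K$ be nearest to $X$. By connectedness there is a Borel choice of $\xi_t\in K$ with $|\xi_t-\xi_0|=t$ for $t\le1/20$. The image $\lambda$ of normalized Lebesgue measure satisfies $\lambda(B(\xi,t))\le40t$. Put
$$u_1(X')=\int_{B(X,8)}\big(|X'-\xi|^{-s}-12^{-s}\big)\,\mu_K(d\xi),\qquad u_2=u+u_1 .$$
On $B(X,4)$ we have $u_2\ge u\ge0$ and $|D^2u_2|\le Cw(X)$. Since $u=0$ on $K$,
$$\int u_2\,d\lambda\le\mu_K(B(X,8))\,s\int_0^{12}40\,t^{-s}dt\le Cw(X)/m .$$
So $u_2(\xi_t)\le Cw(X)/m$ for some $t$. Now use $u_2(X)+u_2(2\xi_t-X)\le2u_2(\xi_t)+Cw(X)$. $\square$

Decompose $\{y\ge0\}\setminus K$ into closed dyadic Whitney cubes $Q$, with centre $X_Q$ and side $\ell=\ell_Q\asymp\operatorname{dist}(Q,K)$. Near $Q$ we have $w\asymp w(X_Q)$, $R\lesssim\ell$, $u\lesssim u(X_Q)$ and $|D^{i+2}u|+|D^iw|\le C_i\,w\ell^{-i}$. Define
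$$M_Q=\ell^2\,w(X_Q)\,u(X_Q)^\gamma .$$
If $\ell\lesssim1$, then $u(X_Q)\asymp w\ell^2$. If $\ell\gtrsim1$, then $M_Q\lesssim\ell^{-s}$. Also $A\ge d^{-s}/C_*$ where $d>10$.

**Lemma 2.2.** *(a) $\sum_QM_Q<\infty$.*

*(b) If $Q$ meets the plane and $g(x)=|\nabla u(x,0)|/(w(X_Q)\ell)$, then $|\nabla u|\asymp w\,(\ell g+y)$ on $Q$. The subset $\{g\le t\}$ of the base of $Q$ has area $\lesssim ts^{-2}\ell^2$.*

**Proof.** (a) Here constants may depend on $K$. Comparison with a single disc gives $u(x,0)\lesssim d(x)^{\alpha/2}$. By (2.1), a small cube whose centre lies above a point at distance $t$ from $\partial K$ satisfies $u(X_Q)\lesssim\ell^\alpha(\ell+t)^{-\alpha/2}$. There are $O(2^i/\ell)$ cubes of side $\ell$ with $t\le2^i\ell$. Since $\alpha>2m$, the cubes of side $\ell$ contribute $O(\ell^{\alpha/(2m)-1})$, which is summable.

(b) The first claim follows from $u_y=wy$ and $|D^2u|\lesssim w$. Cut the base into $O(s^{-2})$ squares of side about $c_0s\ell$. Since $\Delta_xu=-sw$, on each square one of $-u_{11},-u_{22}$ is $\gtrsim sw$ throughout. So $\{g\le t\}$ has area $\lesssim t\ell^2$ in each square. $\square$

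Let $\Sigma_t=\{\rho=t,\ y>0\}$. Our basic integral is
$$[F]=\int_0^1\!\!\int_{\Sigma_t}\frac F{R^2}\,d\mathcal H^2dt=\int_{y>0}F\,\frac{\rho f}{R^2}\,dX=\int_{y>0}F\,\frac{u^\gamma w^2}{m|\nabla u|}\,dX .$$
Let $n=\nabla u/|\nabla u|$ and $\nu=n_3=y/R$. Lemma 2.2(b) gives $[\nu^{j-1}1_Q]\le C_*M_Q$ for $0<j\le1$. Hence $[\nu^{j-1}]<\infty$ and $[A^{-1/2}1_{d>10}]\le C_*$.

## 3. Integral identities

Let $S_T$ be the compression of $S$ to $n^\perp$, and let $z=e_3/\nu-n\in n^\perp$. Define
$$\eta=\operatorname{tr}S_T-1,\qquad J=\det S_T\ge0,\qquad \delta=A-1,$$
$$\tau=-Sz\cdot n,\qquad Z=Sz\cdot z\ge0,\qquad \beta=\eta-m\delta-\tau .$$
Define $v\in n^\perp$ by $Sn=(1+s-\eta)n+v$. Finally put
$$q_0=\eta^2+|v|^2+\delta^2+J,\qquad q=q_0+Z .$$
For the $m$-th power of the distance to a line, $q$ vanishes identically. **Our goal is the bound $[q]\le C_*$.**

By (2.2), the second fundamental form of $\Sigma_t$ is $(I-S_T)/R$. So $\operatorname{div}n=(1-\eta)/R$, and the Gauss curvature is $(J-\eta)/R^2$. From (2.2) and $w=u_y/y$ we get
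$$R\nabla\log w=-S(n+z),\qquad R\nabla\log|\nabla u|=n-Sn,\qquad R\nabla\log\rho=An .$$
Consequently
$$\nabla R=n+Sz,\quad R\nabla\log(\rho f)=(\eta+s\delta)n-v,\quad R\nabla\log A=\beta n+(Sz+\tau n)-v. \tag{3.1}$$
Put $W=S(n+z)\cdot(n+z)=(2+s)R^2\,\mathbf E|X-\xi|^{-2}$. Lemma 2.1 gives
$$W\le CA\ \text{ if } d\le10,\qquad W\le C\ \text{ if } d>10 . \tag{3.2}$$
In particular $\tau^2\le|Sz|^2\le3Z\lesssim1+A$, so $[q]<\infty$.

For a function $\psi$ of $A$, write $\dot\psi=A\psi'(A)$.

**Lemma 3.1.** *Let $0<j\le1$. Let $\psi,P\in C^1(0,2/m]$, with $\psi,\dot\psi,P,\dot P$ bounded. Then*
$$\big[\nu^{j-1}\big(\psi\,(s\delta+j\tau)+\dot\psi\beta\big)\big]=0, \tag{3.3}$$
$$\big[P(\eta^2+|v|^2+s\delta\eta+\eta+\tau-2J)+\dot P(\eta\beta+|v|^2-v\cdot Sz)\big]=0, \tag{3.4}$$
$$\big[A^{-1/2}\big((1+s)W-\tfrac12|S(n+z)|^2-(1-\tfrac m2)A\,S(n+z)\cdot n\big)\big]=0. \tag{3.5}$$

**Proof.** After multiplication by $\rho f/R^2$, the integrands are the divergences of
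$$\frac{\rho f}R\,\nu^{j-1}\psi\,n,\qquad \frac{\rho f}R\,P\,(\eta n-v),\qquad \frac{u^{1/m-1/2}}{\sqrt{mw}}\nabla w .$$
For the first field, use (3.1) and $R\,\partial_n\log\nu=\tau$.

For the second, write $(\eta n-v)/R=n/R+(\partial_nn-n\operatorname{div}n)$. The divergence of the bracket is $-2$ times the Gauss curvature. So $\operatorname{div}((\eta n-v)/R)=(\eta+\tau-2J)/R^2$, and (3.1) gives the remaining terms.

For the third, use $\Delta w=(1+s)wW/R^2$.

All integrands are absolutely integrable by Section 2 and (3.2). The vertical components of the fields are locally bounded off $K$ and tend to zero a.e. as $y\downarrow0$; here we use $v\cdot e_3=-\nu\tau$. So there is no flux through the plane. Cut the fields off to $\epsilon\lesssim d\lesssim1/\epsilon$. The error is at most $C_*(\sum_{\ell_Q\asymp\epsilon}M_Q+\epsilon^{s/2})$, which tends to zero. $\square$

For a regular value $t$, let $\Gamma_t=\partial\Sigma_t$ be the planar level curve, and let $k=\operatorname{div}_xn$ be its curvature. Let $\vartheta$ be the azimuth of $n$. The form $\varpi_j=(1-\nu^j)\,d\vartheta$ is smooth on $\Sigma_t$. Pulling back the area form of the sphere by $n$ gives
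$$d\varpi_j=j\nu^{j-1}(J-\eta)R^{-2}\,d\mathcal H^2,\qquad \varpi_j=k\,d\mathcal H^1\ \text{ on }\Gamma_t. \tag{3.6}$$

**Lemma 3.2.** *We have $\int_{\Gamma_t}k\,d\mathcal H^1\le2\pi$ and $[\nu^{j-1}(J-\eta)]\le2\pi/j$.*

**Proof.** The function $u$ is superharmonic in $\mathbb R^2\setminus K$. So every component of the bounded planar set $\{\rho<t\}$ meets $K$, and this set is connected. Its Euler characteristic is at most $1$, which gives the first bound. The second follows from (3.6) and Stokes' theorem. $\square$

**Lemma 3.3.** *Let $s\le1/4$ or $s\ge3/4$, and put $\kappa=s/(s-m)$. Then $[q]\le C[q_0]+C_*$. Moreover $[I_0]\le C$, where*
$$I_0=\eta^2+|v|^2+(s+\kappa)\delta\eta+s\delta^2+(\kappa-1)J .$$

**Proof.** Take $j=1$, and $\psi=1$, $\psi=A$, $P=1$ in turn:
$$[s\delta+\tau]=0,\qquad [A((s-m)\delta+\eta)]=0,\qquad [\eta^2+|v|^2+s\delta\eta+\eta+\tau-2J]=0 .$$
Adding these with coefficients $-1,\kappa,1$ gives $[I_0]=(1+\kappa)[J-\eta]\le C$. Since $|m-2s|\ge1/4$, the same three equations give
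$$|[\eta]|+|[\delta]|+|[\tau]|\lesssim[q_0]. \tag{3.7}$$

The bracket multiplying $A^{-1/2}$ in (3.5) equals
$$(1+s)Z-\tfrac12|Sz|^2-v\cdot Sz-\tfrac12|v|^2$$
plus a quadratic polynomial in $(\eta,\delta,\tau)$ that vanishes at the origin and is affine in $\tau$. The largest eigenvalue of $S$ is at most $1+s+|\eta|+|v|$. Hence
$$(1+s)Z-\tfrac12|Sz|^2\ge\tfrac12(1-|\eta|-|v|)Z .$$
Where $|\delta|\le1/2$ we have $Z\lesssim1$. There the integrand of (3.5) is at least $c_0Z-Cq_0$ plus a fixed linear form in $(\eta,\delta,\tau)$. This lower bound also holds where $|\delta|>1/2$ and $d\le10$, because all terms are then $O(\delta^2)$ by (3.2). The region $d>10$ contributes at most $C_*$. Now (3.5) and (3.7) give $[Z]\le C[q_0]+C_*$. $\square$

## 4. The main estimate for $\alpha$ close to $1$

**Proposition 4.1.** *If $m$ is small enough, then $[q]\le C_*$.*

**Proof.** Put $\zeta=\eta+\delta$. Since $\kappa=1+m+O(m^2)$,
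$$I_0=\zeta^2+|v|^2-m\delta^2+mJ+O(m^2q).$$
Add (3.4) and (3.3), the latter with $j=1$ and $\psi=\delta P$. This gives $[I_1]=0$ for
$$I_1=P\big(\zeta^2+|v|^2-2(J-\zeta+\delta)-m\delta(\zeta+A)\big)+\dot P\big(\zeta\beta+|v|^2-v\cdot Sz\big).$$
By (3.2), fix an absolute $\epsilon\in(0,1/10)$ such that $W\le1/4$ whenever $A\le3\epsilon$ and $d\le10$. Fix a smooth $P$ with $P=-(\frac12+\epsilon)\delta$ for $A\le3$ and $P=0$ for $A\ge4$. We claim that for small $m$
$$I_0+mI_1\ge c_0mq_0-Cm^2q\qquad\text{where } d\le10. \tag{4.1}$$

If $A\ge3$, then $\zeta\ge\delta/2$ and $q\lesssim\zeta^2$. Since $I_0+mI_1\ge\zeta^2-Cmq$, the claim follows.

If $A\le3$, then
$$I_0+mI_1\ge\zeta^2+|v|^2+2\epsilon m\delta^2+m(A-2\epsilon)J-Cm(|\zeta|+|v|)\sqrt q-Cm^2q .$$
This proves (4.1) when $A\ge3\epsilon$.

When $A<3\epsilon$, it remains to show $J\lesssim\zeta^2+|v|^2$. This is clear if $|\zeta|\ge1/4$. Otherwise $Sn\cdot n=1+s-\eta\ge1/2$. Expanding the determinant gives $\det S\ge J\,Sn\cdot n-3|v|^2$. On the other hand, replacing the basis vector $n$ by $n+z$ does not change the determinant, so $\det S\le JW\le J/4$. Hence $J\le12|v|^2$.

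Integrate (4.1) and use Lemma 3.3. We get $c_0m[q]\le Cm^2[q]+C_*$. $\square$

## 5. Inscribed discs

In Sections 5 and 6 the number $s$ is small. In particular $A\le3$, $Z\lesssim1$ and $R\lesssim d$. We first reduce the problem to a bound on $J$.

**Lemma 5.1.** *If $s$ is small enough, then $[q]\le C[J]+C_*$.*

**Proof.** The bound on $[I_0]$ gives $[\eta^2+|v|^2]\lesssim[J]+s[q]+1$.

Add (3.3) and (3.4) with $j=1$, $\psi=-\delta^2/2$ and $P=\dot\psi-\psi$. The terms $(P+\psi-\dot\psi)\tau$ cancel, and $-m\dot\psi\delta=mA\delta^2$. Hence
$$[A\delta^2]\lesssim\big[(|\eta|+|v|)\sqrt q+J+sq\big].$$

Next, $\tau=1+s-\eta-S(n+z)\cdot n$. By (3.2) there is an absolute $A_0\in(0,1/4)$ such that $s\delta+\tau\ge\frac12-\eta\ge\frac14-\eta^2$ where $A\le A_0$ and $d\le10$. Use (3.3) with $j=1$ and a cutoff $\psi$ equal to $1$ for $A\le A_0$ and to $0$ for $A\ge2A_0$. It gives $[1_{A\le A_0}]\lesssim[\eta^2+A\delta^2]+C_*$.

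These bounds control $[\delta^2]$. Lemma 3.3 and absorption finish the proof. $\square$

We now work in the plane, and set
$$\langle F\rangle=\int_{\mathbb R^2\setminus K}F\rho f^2dx=\int_0^1\!\!\int_{\Gamma_t}Ff\,d\mathcal H^1dt,\qquad a=\frac1A,\quad b=\frac kf,\quad\sigma=s(1-a).$$
Then $a\ge1/3$, $|b|\le2a$ and $\rho f^2a=u^\gamma w/m$. So $\langle a1_Q\rangle\lesssim M_Q$. Also $\Delta_x\rho=\rho f^2\sigma$. Cutting off as in Lemma 3.1, and using Lemma 3.2, we obtain
$$\langle1-a\rangle=0,\qquad\langle b\rangle\le2\pi. \tag{5.1}$$
Since $u>0$ and $\Delta_xu=-sw$, the minimum principle gives $u(x)\gtrsim swd^2$. The Harnack and Schauder estimates then give
$$d|\nabla u|+d^2|D_x^2u|\lesssim u(x)\quad\text{on }B(x,d(x)/2). \tag{5.2}$$

At a noncritical point $x$, let $r_*$ be the largest $r$ such that $\rho\le\rho(x)$ on the disc $B(x-rn,r)$. Put $a_*=1/(fr_*)$. We have $kr_*\le1$. By (2.3), $r_*\ge R$, and by (5.2), $r_*\gtrsim fd^2$. Thus
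$$b\le a_*\le a,\qquad 1+a_*+|b|\lesssim(fd)^{-2}. \tag{5.3}$$

**Lemma 5.2.** *Let $\Pi=a-a_*-b\log(a/a_*)$. Then $\Pi\ge(a-a_*)^2/(2a)$ and $\langle\Pi\rangle\le[J/\nu]$.*

**Proof.** The first bound follows from $\Pi=\int_{a_*}^a(1-b/t)\,dt$ and $b\le a_*$.

Fix a regular value $t$. Let $x\in\Gamma_t$, $R(x)<r<r_*(x)$ and $c=x-rn$. Then $x$ is the unique point of $\Gamma_t$ nearest to $c$. So $(x,r)\mapsto c$ is injective, and its Jacobian is $1-kr$.

At $x$ we have $u_{yy}=|\nabla u|/R>|\nabla u|/r$. Hence the three-dimensional ball $B(c,r)$ contains points where $\rho>t$. Therefore the point $X$ of $\overline{\Sigma}_t$ nearest to $c$ lies above the plane. The normal line at $X$ passes through $c$, so $\bar\xi(X)=c$ and $R(X)<r$.

The map $\bar\xi=X-Rn$ from $\Sigma_t$ to the plane has Jacobian $J/\nu$. Indeed, its differential followed by projection onto $n^\perp$ is $S_T$. The area formula gives
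$$\int_{\Sigma_t}\frac J{\nu R^2}\,d\mathcal H^2\ge\int_{\Gamma_t}\int_R^{r_*}\frac{1-kr}{r^2}\,dr\,d\mathcal H^1=\int_{\Gamma_t}\Pi f\,d\mathcal H^1 .$$
Now integrate in $t$. $\square$

Points where the planar gradient is small need separate treatment. Fix a small $\epsilon>0$. Below, $o(1)$ denotes a quantity independent of $K$ that is as small as we wish when $\epsilon$ is small, and then $s$ is small in terms of $\epsilon$. Put
$$p(c,r)=\max_{|x-c|\le r}\rho(x,0),\qquad\mathcal N=\{x\in\mathbb R^2\setminus K:\ fd\le\epsilon^{1/3}\}.$$
On $\mathcal N$ we have $a\gtrsim\epsilon^{-1/3}$. Let $\mathcal E$ be the set of $(c,r)$ such that $r\ge d(c)/7$, $p(c,r)>0$, and some maximizing point $x$ has $fd<3\epsilon$. We regard $\mathcal E$ as a subset of the upper half-space.

Call $Q$ *small* if $\ell_Q\le\epsilon$. Call it *bad* if it is small and meets $\{A\le1/2\}\cup\mathcal E$. Let $\mathfrak B=\sum_{Q\text{ bad}}M_Q$. By Section 2, the cubes that are not small contribute at most $C_*$ to each error term below.

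**Lemma 5.3.** *If $s$ and $\epsilon$ are small enough, then $\mathfrak B\lesssim[q]$. For every small cube,*
$$\int_{\mathcal N\cap Q}\frac\rho{d^2}\,dx+\iint_{\mathcal E\cap Q}\frac p{r^3}\,dc\,dr\le o(1)M_Q. \tag{5.4}$$

**Proof.** Consider any sequence of configurations $(K,s,\epsilon,Q)$ with $s,\epsilon\to0$ and $Q$ small. Translate horizontally, dilate, and multiply $u$ by a constant, so that $Q$ is a unit cube in a fixed bounded region and $w(X_Q)=1$. Then $M_Q\asymp1$.

By Lemma 2.1, $yu_y\ge c_0u$ locally wherever $y\ge d(x,0)$. Hence $u(X)\le d(X)^{c_0}u(x,1)$ when $d(X)\le1$. So along a subsequence $K$ converges locally to a nonempty closed set $K_\infty$, and $u$ converges locally uniformly to a function $u_\infty$ vanishing on $K_\infty$. Off $K_\infty$, both $u$ and $w$ converge smoothly. The limit satisfies $\Delta u_\infty=\partial_yu_\infty/y$, so it is real analytic for $y>0$.

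The restriction $G$ of $u_\infty$ to the plane is harmonic on each component of $\{G>0\}$. It is nonconstant there, because it vanishes on the boundary. So $\nabla G\ne0$ a.e. in $\{G>0\}$. By Hopf's lemma, $\nabla G\neq0$ also at every point where $G$ attains a positive maximum over a closed disc of positive radius. Therefore $\rho1_{\mathcal N}\to0$ and $p1_{\mathcal E}\to0$ a.e. on $Q$. Since $r\asymp1$ on $\mathcal E\cap Q$, dominated convergence proves (5.4).

For the first claim, suppose also that the cubes are bad and $[q1_Q]\to0$. In the limit, $q=0$ in the interior of $Q$. There $Sn=n$, $Sz=0$ and $\operatorname{tr}S=2$. So $|\nabla u_\infty|$ is a constant $k_0$, and $A=1$ gives $u_\infty=k_0R$.

The vector $z$ cannot vanish on an open set, since that would force $\eta=1$. Where $z\ne0$, put $e=z/|z|$. Then $R\,Dn=e\otimes e$ and $\nabla R=n$. So the azimuth of $n$ is locally constant, and $D\bar\xi$ is the projection onto the fixed horizontal direction orthogonal to $n$. Thus $\bar\xi$ is the orthogonal projection of $X$ onto a line $L$, and $u_\infty=k_0\operatorname{dist}(\cdot,L)$ locally. By analyticity this holds everywhere, and $K_\infty=L$.

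It follows that $A\to1$ uniformly on $Q$. Also, maximizers for $(c,r)\in Q$ with $r\ge d(c)/7$ stay away from $L$, so $\mathcal E\cap Q$ is eventually empty. This contradicts badness. Hence $[q1_Q]\gtrsim M_Q$ for every bad cube. $\square$

**Lemma 5.4.** *For $N\ge2$,*
$$\langle|b|(\log a)^2\,1_{a>N}\rangle\le CN^{-1/5}\mathfrak B+C_*. \tag{5.5}$$
*Consequently*
$$\langle(1+a_*+|b|\log a)1_{\mathcal N}\rangle\le o(1)\mathfrak B+C_*. \tag{5.6}$$

**Proof.** Normalize a bad cube as above, and let $g=|\nabla u|$ on its base. For $g_t=(g^2+t)^{1/2}$ we have $\Delta_xg_t\ge k^2g^2/g_t-C$. Integrate against a cutoff and let $t\to0$. This gives $\int k^2g\lesssim1$.

Also $\rho f^2|b|\lesssim|k|g$ and $g\lesssim a^{-1/2}$. The Cauchy–Schwarz inequality now gives (5.5). The bound (5.6) follows from (5.3), (5.4) and (5.5). $\square$

**Lemma 5.5.** *Let $\Phi=(a_*-b)^2-a_*+b(2+\log a_*)$. Then*
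$$\langle(\Phi-\sigma b)1_{\mathcal N^c}\rangle\le o(1)\mathfrak B+C_* .$$

**Proof.** Let $h$ be smooth and nondecreasing, with $h=0$ on $[0,\epsilon/2]$, $h=1$ on $[\epsilon,\infty)$ and $h'\le4/\epsilon$. Put $H=h(rp_r/p)$ for $r<d(c)/2$, and $H=1$ otherwise. Let $F=pH/r^2$.

The function $p$ is Lipschitz. For $r<d(c)/2$ it is semiconvex in $r$, being the maximum of $\rho(c+re)$ over $|e|\le1$. So the singular part of $\partial_rF$ is nonnegative. For $c\notin\partial K$, $F$ vanishes for small $r$ and tends to zero as $r\to\infty$. Hence the a.e. derivative satisfies
$$\int_0^\infty F_r\,dr\le0. \tag{5.7}$$

Since $fd\le C_*d^{-s}$ for large $d$, there is $L_0\le C_*$ such that $d(c)\le L_0$ whenever $\rho(c)\le\rho(x)$ for some $x$ with $fd\ge3\epsilon$. We integrate (5.7) over $\{d(c)\le L_0\}$.

For a.e. $(c,r)$ with $p>0$, every maximizer $x$ satisfies $p_r=|\nabla\rho(x)|$. If this is nonzero, then $x=c+rn$ and $p(c,r')\ge\rho(c+r'n)$, with equality at $r'=r$. So, for a.e. such $(c,r)$ with $r<d(c)/2$,
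$$(\log p)_{rr}\ge D^2\log\rho\,(n,n)=f^2(\sigma-1-b).$$
With $\theta=rf$, this gives
$$F_r\ge\frac\rho{r^3}\Big(H(\theta-2)+1_{r<d(c)/2}\,\theta h'(\theta)\big(1+\theta(\sigma-1-b)\big)\Big). \tag{5.8}$$
The right side is supported where $r\gtrsim\epsilon d(c)$. It is integrable over our region, by (5.2) and Lemma 2.2(a). There are two cases.

*Some maximizer has $fd<3\epsilon$.* If $r<d(c)/7$, then $\theta<\epsilon/2$ and the right side of (5.8) vanishes. Otherwise $(c,r)\in\mathcal E$. Since $1-\theta b\ge0$,
$$F_r\ge-Cp\,r^{-3}-Cs\epsilon^{-1}r^{-1}(u^\gamma w)(x)\,1_{r<d(c)/2}.$$
By (5.4), this case contributes at least $-o(1)\mathfrak B-C_*$.

*Every maximizer has $fd\ge3\epsilon$.* Here $r\ge d(c)/2$ implies $\theta\ge\epsilon$. So $H=h(\theta)$, and the indicator in (5.8) can be dropped. Up to null sets, these $(c,r)$ correspond bijectively to the pairs $(x,r)$ with $fd\ge3\epsilon$ and $0<r<r_*(x)$. The correspondence is $c=x-rn$, with Jacobian $1-\theta b$. Write $h$ as a superposition of step functions and integrate (5.8) along the ray from $x$. The result is $\rho f^2\Phi_1$, where
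$$\Phi_1=\int_0^{1/a_*}h'(\theta)\Big(\Phi-\sigma b+\frac\sigma\theta+b(\log\theta-1)\Big)d\theta .$$

Set $\Phi_1=0$ where $fd<3\epsilon$. We have shown that $\langle\Phi_1\rangle\le o(1)\mathfrak B+C_*$. Let
$$\Phi_0=\int_0^\infty h'(\theta)\Big(\frac\sigma\theta+b(\log\theta-1)\Big)d\theta .$$
By (5.1), $\langle\Phi_0\rangle\ge-C_*$. Off $\mathcal N$ we have $a_*\le1/\epsilon$ by (5.3), so $\Phi_1-\Phi_0=\Phi-\sigma b$ there.

On $\mathcal N$ we have $\log(1/\epsilon)\lesssim\log a$. By (5.3) we also have $b\log a_*\ge-1-|b|\log a$, and $|b|\lesssim\epsilon^{-2}$ where $fd\ge3\epsilon$. So on $\mathcal N$,
$$\Phi_1-\Phi_0\ge-C(1+a_*+|b|\log a)-Cs\epsilon^{-2}a .$$
Now use (5.6) and $\langle a1_Q\rangle\lesssim M_Q$. $\square$

## 6. The main estimate for $\alpha$ close to $2$

**Proposition 6.1.** *If $s$ is small enough, then $[q]\le C_*$.*

**Proof.** Where $z\ne0$, use the orthonormal frame of $n^\perp$ with $e_1=z/|z|$ and $e_2$ horizontal. Then $Z=S_{11}|z|^2$ and $J\le3S_{11}$. So $J/\nu^2=J(1+|z|^2)\lesssim q$. Thus $\mathfrak D=[J/\nu]$ is finite. By Lemmas 5.1 and 5.3,
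$$[q]+\mathfrak B\le C\mathfrak D+C_* .$$
It suffices to bound $\mathfrak D$.

*Step 1: reduction to the plane.* Take $j=\gamma$ and $\psi=A^\gamma$ in (3.3). The terms in $\delta$ and $\tau$ cancel, leaving $[\nu^{\gamma-1}A^\gamma\eta]=0$. Put $\Lambda=(A^\gamma-1)/\gamma$. By Lemma 3.2, (3.6) and Stokes' theorem,
$$[\nu^{\gamma-1}A^\gamma J]\le\frac{2\pi}\gamma+\int_0^1\!\!\int_{\Sigma_t}\Lambda\,d\varpi_\gamma\,dt=\frac{2\pi}\gamma+\langle b\Lambda\rangle-\int_0^1\!\!\int_{\Sigma_t}d\Lambda\wedge\varpi_\gamma\,dt. \tag{6.1}$$

Let $\lambda_i=(Sz-v)\cdot e_i$. By (3.1), $R\,d\Lambda(e_i)=A^\gamma\lambda_i$. Also $\sqrt{1-\nu^2}\,R\,d\vartheta(e_i)=\pm(I-S_T)e_i\cdot e_2$, and $(1-\nu^\gamma)/\sqrt{1-\nu^2}\le\gamma|z|$. Since $1-S_{22}=S_{11}-\eta$,
$$R^2|d\Lambda\wedge\varpi_\gamma|\lesssim s|z|\big(|\lambda_1|\,|S_{11}-\eta|+|\lambda_2|\,|S_{12}|\big)\lesssim sq .$$
In the last step we used $|\lambda_1|+|S_{12}|\lesssim\sqrt{S_{11}}$ and $|\lambda_i|\lesssim\sqrt q$.

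Next we compare the left side of (6.1) with $\mathfrak D$. Where $A\ge s^6$,
$$\big(1-(\nu A)^\gamma\big)J/\nu\lesssim s\log(1/s)\,q .$$
On a normalized small cube, $A\le s^6$ forces $|\nabla u|\lesssim s^3$. Sum Lemma 2.2(b) over the dyadic sizes of $|\nabla u|$. This gives $[1_{A\le s^6}]\le Cs\mathfrak B+C_*$. Since $J/\nu$ is bounded, (6.1) becomes
$$\mathfrak D\le\langle b\Lambda\rangle+o(1)\mathfrak D+C_*. \tag{6.2}$$

*Step 2: a positive planar integrand.* Fix a large absolute $N$, to be chosen before $\epsilon$ and $s$. For small $\epsilon$ we have $\mathcal N\subset\{a>N\}$. Define the finite quantities
$$\mathfrak S=\big\langle(b^2+(a_*-1)^2)1_{a\le N}\big\rangle,\qquad\mathfrak P=\big\langle|b|\,|a-1|\,1_{a\le N}\big\rangle .$$
Lemma 5.2 gives
$$\mathfrak P\lesssim\mathfrak S+\sqrt{N\mathfrak S\mathfrak D}. \tag{6.3}$$
We have $|\Lambda+\log a|\lesssim s(\log a)^2\lesssim s|a-1|$. So (6.2), (5.5) and Lemma 5.2 give
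$$\langle\Pi+b\log a\rangle\le Cs\mathfrak P+o(1)\mathfrak D+C_* .$$
By (5.1), the left side equals $\langle1-a_*+b\log a_*\rangle$. By (5.6), we may restrict this integral to $\mathcal N^c$.

Now add Lemma 5.5. By (5.3), $\langle|\sigma b|1_{\mathcal N^c}\rangle\le s\mathfrak P+o(1)\mathfrak B+C_*$. We obtain
$$\langle\Psi1_{\mathcal N^c}\rangle\le Cs\mathfrak P+o(1)\mathfrak D+C_*, \tag{6.4}$$
where
$$\Psi=(a_*-1)^2+b^2-2b\,(a_*-1-\log a_*).$$

We claim that $\Psi\ge0$, and that $\Psi\ge c(N)(b^2+(a_*-1)^2)$ when $a_*\le N$. Write $l=a_*-1-\log a_*\ge0$. The case $b\le0$ is clear.

If $a_*\ge1$, then $l\le a_*-1$, and $l\le(1-c(N))(a_*-1)$ when $a_*\le N$. Both claims follow.

If $0<b\le a_*<1$, use the elementary inequality $2a_*l\le(1-a_*)^2$. It gives $\Psi\ge b^2$. If $b\le a_*/2$ or $a_*\le1/10$, then even $2bl\le(1-a_*)^2/2$. In the remaining case $b\ge1/20$. This proves the claim.

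*Step 3: conclusion.* By the claim, (6.3) and (6.4),
$$\mathfrak S+\mathfrak P\le o(1)\mathfrak D+C_* .$$
Since $|\Lambda|\lesssim|\log a|\lesssim|a-1|$, the bounds (6.2) and (5.5) now give
$$\mathfrak D\le\big(CN^{-1/5}+o(1)\big)\mathfrak D+C_* .$$
Choose $N$ large, then $\epsilon$ small, then $s$ small. $\square$

## 7. Proof of Theorem 1.1

Choose $\varepsilon_0$ according to Propositions 4.1 and 6.1. The quantity $[q]$ is dilation invariant. So $[q]\le C(\alpha)$ for every connected finite union $K'$ of closed discs.

Let $B_i=B(x_i,r_i)$ be disjoint discs contained in such a $K'$. Consider the disjoint cylinders $U_i=\frac12B_i\times(r_i/12,r_i/6)$. Since $u=0$ on $B_i$, formula (2.1) gives on $U_i$
$$mA\ge\frac{yu_y}u\ge\alpha-\frac{16y^2}{r_i^2}\ge m+\frac12 .$$
So $q\ge1/4$ on $U_i$. There we also have $R\lesssim r_i$ by Lemma 2.1, and $u\ge wy^2/2\gtrsim\mu_{K'}(4B_i)r_i^{-s}$. The density of $[\,\cdot\,]$ is $\rho AR^{-3}$, so
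$$\sum_i\big(\mu_{K'}(4B_i)\,r_i^{-s}\big)^{1/m}\lesssim[q]\lesssim1 .$$
Since $m+s=1$, Hölder's inequality yields
$$\sum_i\mu_{K'}(4B_i)\lesssim\Big(\sum_ir_i\Big)^s. \tag{7.1}$$

Now let $K$ be any continuum. We may assume that $E$ is compact. Cover $E$ by finitely many open discs that meet it. Select disjoint ones $B_i$ among them such that $V=\bigcup3\overline B_i$ contains $E$. Then $K_1=K\cup V$ is a continuum. Its capacity is at least that of $K$, and $\mu_{K_1}\le\mu_K$ on $K\setminus V$. Hence $\mu_K(E)\le\mu_{K_1}(V)$.

The set $K_1$ is a decreasing limit of connected finite unions of closed discs. By weak convergence, (7.1) holds for $K_1$. Taking the infimum over covers proves the bound on $\mu_K(E)$.

For $x\notin K$, let $\xi^*=x+(\xi-x)/|\xi-x|^2$. Then $K^*$ is a continuum, and
$$\omega_x(d\xi)=|\xi-x|^s\,\mu_{K^*}(d\xi^*). \tag{7.2}$$
Indeed, the identity $|\xi^*-\xi'^*|=|\xi-\xi'|/(|\xi-x||\xi'-x|)$ shows that the right side has potential $|x-\cdot|^{-s}$ on $K$. Split $E$ into the annuli $|\xi-x|\asymp2^id(x)$, $i\ge0$, and apply the first bound to $K^*$:
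$$\omega_x(E)\lesssim\sum_{i\ge0}(2^id(x))^s\Big(\frac{\mathcal H^1_\infty(E)}{(2^id(x))^2}\Big)^s\lesssim\Big(\frac{\mathcal H^1_\infty(E)}{d(x)}\Big)^s.\qquad\square$$

## 8. Proof of Theorem 1.2

By Theorem 1.1, it remains to show that $\omega_x(F)>0$ for every Borel set $F\subset K$ of positive length. The density theorems for Hausdorff measure [Mat, Theorem 6.2] give $\xi_0\in F$ such that, as $r\to0$,
$$\mathcal H^1(K\cap B(\xi_0,r))\le3r,\qquad\mathcal H^1\big((K\setminus F)\cap B(\xi_0,r)\big)=o(r).$$
By connectedness, every small disc centred on $K$ contains a part of $K$ of length at least its radius. A packing argument therefore gives $x_r\in B(\xi_0,r)$ with $d(x_r)\gtrsim r$.

Invert at $x_r$. For small $r$ we have $\operatorname{diam}K^*\gtrsim1/r$, so $\mu_{K^*}(K^*)\gtrsim r^{-s}$. For each fixed $N\ge2$, splitting $K\setminus F$ at distance $Nr$ from $\xi_0$ gives
$$\mathcal H^1_\infty\big((K\setminus F)^*\big)\lesssim\frac1{Nr}+\frac{o(r)}{r^2}.$$
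Take $N$ large and then $r$ small. Theorem 1.1 shows that $\mu_{K^*}(F^*)>0$, so $\omega_{x_r}(F)>0$ by (7.2).

The function $x\mapsto\omega_x(F)$ is nonnegative and $\alpha$-harmonic in $\mathbb R^2\setminus K$. The Poisson kernel of a disc is strictly positive outside the disc. So this function is positive throughout $\mathbb R^2\setminus K$. $\square$

We finish by returning to collections of balls, now with no regularity of the boundary.

**Corollary 8.1.** *Let $\alpha$ be as in Theorem 1.1, let $K$ be a continuum of zero area, and let $D=\mathbb R^2\setminus K$. Suppose that the discs $\overline B(x_i,r_i)\subset D$ satisfy $\sum_i\operatorname{dist}(x_i,K)<\infty$. Then, from some starting point, the censored stable process in $D$ has positive probability of reaching $K$ without visiting any of them.*

**Proof.** Fix $x\in D$ and let $V=\bigcup_{i\ge i_0}\overline B(x_i,d(x_i))$. Then $K\cup V$ is a continuum. By Theorem 1.1, its harmonic measure gives $V$ a mass that tends to zero as $i_0\to\infty$. So for large $i_0$, with positive probability $Y$ reaches $K$ without visiting $V$.

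Since $K$ has zero area, $Y$ does not jump onto $K$. Hence, on some time interval ending at $T_K$, it also avoids the finitely many remaining discs. The Markov property at a rational time finishes the proof. $\square$
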